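\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bartheta}{\bar{\vartheta}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Hedetniemi for strict vector colorings]{Hedetniemi for Strict Vector Colorings by a Single Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Godsil, Roberson,
\v{S}\'{a}mal, and Severini: the strict vector chromatic number $(\bartheta)$,
i.e.~the Lov\'{a}sz $\vartheta$-function of the complement, satisfies
$\bartheta(G \times H) = \min\{\bartheta(G), \bartheta(H)\}$. One explicit sum
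turns any strict vector $k$-coloring of the product into a strict vector
$k$-coloring of a factor. Apart from basic linear algebra, the proof needs only
one separating hyperplane. It uses neither an eigenvalue formula for
$\bartheta$ nor multiplicativity of $\vartheta$.
\end{abstract}

\maketitle

\section{Introduction}

A coloring of a graph is a homomorphism to a complete graph. If the target is
replaced by a sphere, on which two points are adjacent when they make a
prescribed angle, the resulting parameter is the strict vector chromatic number
$\bartheta$. Hedetniemi~\cite{Hedetniemi} conjectured that the categorical
product $G \times H$ needs as many colors as one of its factors.
Shitov~\cite{Shitov} showed that this is false for ordinary colorings, but it
is true for fractional colorings by a theorem of Zhu~\cite{Zhu}. Godsil,
Roberson, \v{S}\'{a}mal, and Severini~\cite{GRSS} proved that it is also true
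for strict vector colorings:
\[\bartheta(G \times H) = \min\{\bartheta(G), \bartheta(H)\}.\]
The purpose of this paper is to simplify the proof of their theorem.

The original argument combines a Sabidussi-type theorem for the Cartesian
product with the multiplicativity of $\vartheta$ on both the strong and the
disjunctive products~\cite{Lovasz,Knuth}. The shortest earlier proof we know is
due to Godsil, Roberson, Rooney, \v{S}\'{a}mal, and Varvitsiotis~\cite{GRRSV}.
It passes from colorings to the dual semidefinite program, rewrites that program
as an eigenvalue maximization, and then analyzes the spectrum of a Kronecker
product of optimal matrices for the two factors. We keep only the first of these
steps. We need one direction of it, for one of the graphs, and we prove this in
a few lines. After that we write down a coloring of a factor and compute its
inner products.

The idea is easiest to see when there is a homomorphism $\psi$ from $G$ to $H$.
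In that case a coloring $f$ of $G \times H$ gives the coloring
$u \mapsto f(u,\psi(u))$ of $G$. When we only know that
$\bartheta(G) \le \bartheta(H)$, we replace $f(u,\psi(u))$ by a sum of all the
$f(u,v)$ with vector coefficients. Such a substitute for $\psi$ was found by
Cubitt, Man\v{c}inska, Roberson, Severini, Stahlke, and
Winter~\cite[Theorem~6]{CMRSSW}, who showed that
$\bartheta(G) \le \bartheta(H)$ is equivalent to the existence of a relaxed
homomorphism from $G$ to $H$. Roberson~\cite{Roberson} showed that the
categorical product is a meet for these relaxed homomorphisms, and the two
results together also imply the theorem. Up to scaling, the Gram matrix of our
coefficients is the matrix constructed in~\cite{CMRSSW}, where its positivity is
derived from the eigenvalue formula. Our contribution is to write the
coefficients as plain tensor products, so that there is no positivity to check,
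and to apply them directly to $f$, so that no theory of relaxed homomorphisms is
required.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:colorings} defines
strict vector colorings and gives the easy inequality. The proof, which consists
of one lemma and one computation, is in Section~\ref{sec:main}. In
Section~\ref{sec:remarks} we comment on the other results of~\cite{GRSS}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, with at least one vertex, and $\sim$ denotes
adjacency. A \emph{homomorphism} is a map between vertex sets which preserves
adjacency. The \emph{categorical product} $G \times H$ has vertex set
$V(G) \times V(H)$, and $(u,v) \sim (u',v')$ when $u \sim u'$ and $v \sim v'$.
Its projections onto $G$ and $H$ are homomorphisms.

We write $\langle x,y \rangle$ for the standard inner product of real vectors.
Recall that
\[\langle x \otimes y,\, x' \otimes y' \rangle
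   = \langle x,x' \rangle \langle y,y' \rangle,\]
and that the positive semidefinite matrices are exactly the Gram matrices of
families of vectors. The only other fact we quote is the following form of the
separating hyperplane theorem~\cite[Theorem~11.2]{Rockafellar}.

\begin{theorem}\label{thm:separation}
In a finite-dimensional real vector space, let $L$ be a linear subspace and let
$C$ be a nonempty open convex set disjoint from $L$. Then some linear functional
is zero on $L$ and positive on $C$.
\end{theorem}

\section{Strict Vector Colorings}\label{sec:colorings}

Strict vector colorings are due to Karger, Motwani, and Sudan~\cite{KMS}. We use
the scaling of~\cite{GRRSV}.

\begin{definition}
For real $k \ge 1$, a \emph{strict vector $k$-coloring} of $G$ is a map
$g : V(G) \to \mathbb{R}^d$, for some $d$, such that
\[\langle g(u),g(u) \rangle = k-1 \ \text{ for all } u, \qquad
  \langle g(u),g(u') \rangle = -1 \ \text{ whenever } u \sim u'.\]
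The least $k$ for which such a map exists is the \emph{strict vector chromatic
number} $\bartheta(G)$.
\end{definition}

For $k > 1$, dividing by $\sqrt{k-1}$ gives the unit vectors used
in~\cite{KMS,GRSS}, and under either convention an edgeless graph has
$\bartheta = 1$. It is known that
$\bartheta(G) = \vartheta(\overline{G})$~\cite{KMS}, but we work only from the
definition.

The least $k$ exists. Indeed, if $G$ has $n$ vertices and $J$ is the all ones
matrix, then $nI - J$ is the Gram matrix of a strict vector $n$-coloring, and
the Gram matrices of the colorings with $k \le n$ form a compact set. By adding
a multiple of $I$ to an optimal Gram matrix, we see that $G$ has a strict vector
$k$-coloring for every $k \ge \bartheta(G)$. Finally, composing a coloring of a
factor with the projection onto that factor gives
\begin{equation}\label{eq:easy}
\bartheta(G \times H) \le \min\{\bartheta(G), \bartheta(H)\}.
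\end{equation}

\section{Strict Vector Chromatic Number}\label{sec:main}

We first need weights for the vertices of $H$. The lemma below is one direction
of the standard duality for $\vartheta$~\cite{Lovasz,Knuth}, and we include its
proof. Sums over $v \sim v'$ run over ordered pairs.

\begin{lemma}\label{lem:weights}
Let $H$ be a graph and let $b = \bartheta(H) - 1$. There are vectors $w_v$, for
$v \in V(H)$, such that distinct nonadjacent vertices receive orthogonal vectors
and
\[\sum_{v} \langle w_v,w_v \rangle = 1, \qquad
  \sum_{v \sim v'} \langle w_v,w_{v'} \rangle = b.\]
\end{lemma}

\begin{proof}
Let $L$ be the space of symmetric matrices indexed by $V(H)$ which, for some
real $t$, have all diagonal entries equal to $tb$ and all entries at edges equal
to $-t$. The remaining entries are free. No $N \in L$ is positive definite:
otherwise $t > 0$, and for small $\varepsilon > 0$ the matrix
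$N/t - \varepsilon I$ would be the Gram matrix of a strict vector
$(\bartheta(H) - \varepsilon)$-coloring of $H$.

By Theorem~\ref{thm:separation}, there is a symmetric matrix $W$ such that
$\tr(WN)$ is zero for $N \in L$ and positive for positive definite $N$. Taking
$N = I$, we may scale so that $\tr(W) = 1$. Taking $N = xx^T + \varepsilon I$
and letting $\varepsilon \to 0$ shows that $x^TWx \ge 0$ for all $x$, so $W$ is
the Gram matrix of some vectors $w_v$. Since $W$ is orthogonal to $L$, it
vanishes at the free entries, and $t = 1$ gives
$b - \sum_{v \sim v'} W_{vv'} = 0$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Godsil, Roberson, \v{S}\'{a}mal, and Severini]\label{thm:main}
All graphs $G$ and $H$ satisfy
\[\bartheta(G \times H) = \min\{\bartheta(G), \bartheta(H)\}.\]
\end{theorem}

\begin{proof}
Assume that $\bartheta(G) \le \bartheta(H) = b+1$. By~(\ref{eq:easy}), it is
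enough to turn a strict vector $k$-coloring $f$ of $G \times H$ into one of $G$.
If $b = 0$ then $G$ has no edges and this is trivial, so let $b > 0$.

Take strict vector $(b+1)$-colorings $g$ of $G$ and $h$ of $H$, and take the
vectors $w_v$ of Lemma~\ref{lem:weights}. Let
$y(u,v) = \bigl(g(u) \otimes h(v),\, \sqrt{b}\,\bigr)$, and define
\begin{equation}\label{eq:formula}
\varphi(u) = \sum_{v \in V(H)} w_v \otimes y(u,v) \otimes f(u,v).
\end{equation}
Then
\[\langle \varphi(u),\varphi(u') \rangle = \sum_{v,v'}
  \langle w_v,w_{v'} \rangle \,
  \langle y(u,v),y(u',v') \rangle \,
  \langle f(u,v),f(u',v') \rangle.\]
The first factor vanishes unless $v = v'$ or $v \sim v'$. The second equals
$\langle g(u),g(u') \rangle \langle h(v),h(v') \rangle + b$, and so it takes the
following values:
\[\begin{array}{c|cc}
            & v = v' & v \sim v' \\ \hline
  u = u'    & b(b+1) & 0 \\
  u \sim u' & 0      & b+1
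\end{array}\]
Thus for $u = u'$ only the terms with $v = v'$ remain, and
\[\langle \varphi(u),\varphi(u) \rangle
  = b(b+1)(k-1) \sum_{v} \langle w_v,w_v \rangle = b(b+1)(k-1).\]
For $u \sim u'$ only the terms with $v \sim v'$ remain. These are edges of
$G \times H$, so the third factor is $-1$ and
\[\langle \varphi(u),\varphi(u') \rangle
  = -(b+1) \sum_{v \sim v'} \langle w_v,w_{v'} \rangle = -b(b+1).\]
Therefore $\varphi/\sqrt{b(b+1)}$ is a strict vector $k$-coloring of $G$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The coefficients $w_v \otimes y(u,v)$ in~(\ref{eq:formula}) do not depend on
$f$. So we have shown that when $\bartheta(G) \le \bartheta(H)$ and $H$ has an
edge, a fixed linear map sends the strict vector $k$-colorings of $G \times H$
to strict vector $k$-colorings of $G$, for every $k$ at once. Duality enters
only through Lemma~\ref{lem:weights}, and nothing about it is needed for $G$ or
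for $G \times H$.

The zeros in the table rely on the inner products at edges being exactly $-1$.
Requiring them only to be at most $-1$ defines the vector chromatic number
$\chi_{vec}$, and our proof as written does not apply to it. The analog of
Theorem~\ref{thm:main} for $\chi_{vec}$ was conjectured in~\cite{GRSS} and
proved in~\cite{GRRSV}. The analog for the quantum chromatic number $\chi_q$,
also conjectured in~\cite{GRSS}, has recently been disproved by
Zeiss~\cite{Zeiss}.

The tensor $g(u) \otimes h(v)$ inside $y$ is borrowed from~\cite{GRSS}, where it
is used for the Cartesian product $G \cart H$. In this product an edge moves one
coordinate along an edge and fixes the other. It is shown there that each of
$\bartheta$, $\chi_{vec}$, and $\chi_q$ takes on $G \cart H$ the larger of its
values on the factors, as $\chi$ does by Sabidussi's theorem~\cite{Sabidussi}.
These results are not needed above, and each can be checked directly. The lower
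bounds hold because $G \cart H$ contains both factors. If $g$ and $h$ are
(strict) vector $k$-colorings with $k > 1$, then so is
$g(u) \otimes h(v)/\sqrt{k-1}$. A quantum $n$-coloring of $G$ consists of
orthogonal projectors $E_i(u)$, for $i \in \mathbb{Z}_n$, with
$\sum_i E_i(u) = I$ and $E_i(u)E_i(u') = 0$ for $u \sim u'$. Given another one,
$F_j(v)$, for $H$, we follow Sabidussi and add the colors:
\[P_\ell(u,v) = \sum_{i+j=\ell} E_i(u) \otimes F_j(v).\]
Projectors with sum $I$ are mutually orthogonal, so the $P_\ell(u,v)$ are
projectors with sum $I$, and for $u \sim u'$ we have
\[P_\ell(u,v)P_\ell(u',v)
  = \sum_{i+j=\ell} E_i(u)E_i(u') \otimes F_j(v) = 0.\]
The edges in the second coordinate are handled in the same way.

\end{document}
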